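# Extremal Potentials for the WARM Percolation Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

In a WARM, the vertices of a graph fire at random times. Each firing reinforces one incident edge, chosen with probability proportional to its weight raised to a power $\alpha$. A basic question is whether the edges reinforced infinitely often can form an infinite cluster when $\alpha>1$. Hirsch, Holmes and Kleptsyn ruled this out for very large $\alpha$, and on the line. We rule it out on $\mathbb Z^d$ for every $d$ and every $\alpha>1$. All clusters are finite trees, and their radius has an exponential tail. Finiteness extends to all bipartite graphs of bounded degree and subexponential growth. We also show that for every $\alpha\in(0,1)$, on every locally finite graph, the normalized weights converge to a unique positive equilibrium. For general graphs of bounded degree, this was known only for $\alpha<1/2$. Both proofs use an extremal potential that resembles one devised for bidirectional ant trails.

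## 1 Introduction

Many natural networks are shaped by their own use. Ants strengthen the trails they walk on, and synapses strengthen when they carry signals. Reinforced random processes describe how such local rules select a global structure [15]. Van der Hofstad, Holmes, Kuznetsov and Ruszel [11] introduced one such process, the WARM, as a model for the formation of neural connections. It is a network of Pólya urns in which each edge competes for reinforcement at both of its endpoints.

Here we determine whether the selected network stays connected over long distances. On finite graphs, one can study the process through the stable equilibria of a gradient flow [11, 12]. On infinite graphs the energy of that flow is infinite, and a different tool is needed. Ours resembles one in the analysis of arboreal ants by Garg, Shiragur, Gordon and Charikar [7].

### 1.1 Summary of model and results

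Each vertex fires at the times of a Poisson process. It then adds one to the weight of an incident edge, chosen in proportion to the $\alpha$-th power of the weights. An edge *survives* if its weight tends to infinity. We prove three results.

1. For every $\alpha>1$, the surviving edges of $\mathbb Z^d$ form finite trees. The same holds on every bipartite graph of bounded degree and subexponential growth, with firing rates bounded above and below.

2. For every $\alpha\in(0,1)$, each edge receives a positive, deterministic share of the reinforcement. This holds on every locally finite graph with bounded rates.

3. The second result depends on edges having two ends. If an edge is shared by $r\ge3$ vertices, it holds on all networks exactly when $\alpha\le r/(2r-2)$.

The closest work on the first result is by Hirsch, Holmes and Kleptsyn. They proved that clusters are finite on graphs of bounded degree when $\alpha$ is sufficiently large [8]. Their argument shows that even the edges reinforced at least once do not percolate, and it needs very strong reinforcement. In [9] they described the finite clusters, showed that increasingly long ones appear as $\alpha\downarrow1$, and proved finiteness for all $\alpha>1$ on $\mathbb Z$. To our knowledge, the full range $\alpha>1$ was open on $\mathbb Z^d$ for every $d\ge2$. Some hypothesis is needed, since infinite clusters can occur on a regular tree with inhomogeneous rates [10].

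The closest work on the second result is by Couzinié and Hirsch [3]. They proved convergence for $\alpha<1/2$ on graphs of bounded degree, went beyond $1/2$ on regular graphs, and treated $\mathbb Z$. For sublinear urns on finite graphs, see also Benaïm, Benjamini, Chen and Lima [2].

Our method has a parallel in [7]. There, pheromone on an edge is fed by flows from both directions. The ratios of pheromone levels on two competing paths are not monotone in time, but the worst ratio, taken over both terminals and recent times, is monotone. We build a similar potential for two competing runs of a WARM.

Other ingredients also have precedents. The exponential thresholds in Appendix A are Rubin's construction [5], written as a random time change [6]. Lemma 1 is an instance of the link between order preservation and nonexpansiveness [4]. Shifting a region at a cost controlled by its boundary is in the spirit of Mermin–Wagner [14] and Aizenman–Wehr [1]. The change of variables in Lemma 5 resembles the potential method for correlation decay [13].

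## 2 The Model

Let $G=(V,E)$ be a connected, locally finite graph with at least one edge. Each vertex has a rate $\lambda_v>0$, and the rates are bounded. We rescale time so that $\sum_{v\in e}\lambda_v\le1$ for every edge $e$. Edge $e$ has a positive integer weight $N_e(t)$, with $N_e(0)=1$ unless stated otherwise. For a fixed $\alpha>0$, put
$$S_v(t)=\sum_{e\ni v}N_e(t)^\alpha .$$
The weights evolve as follows.

1. **Firing:** Each vertex $v$ fires at the times of an independent Poisson process $\Pi_v$ of rate $\lambda_v$.

2. **Reinforcement:** When $v$ fires, it chooses an edge $e\ni v$ with probability $N_e^\alpha/S_v$, and $N_e$ increases by one.

Thus $N_e$ jumps at rate
$$N_e^\alpha\sum_{v\in e}\frac{\lambda_v}{S_v}\ \le\ 1. \tag{1}$$

**Definition 1.** Let $E_\infty=\{e:N_e(t)\to\infty\}$. A *cluster* is a connected component of $(V,E_\infty)$. A *positive equilibrium* is a vector $\mu\in(0,\infty)^E$ such that
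$$\mu_e=\sum_{v\in e}\lambda_v\frac{\mu_e^\alpha}{\sum_{f\ni v}\mu_f^\alpha}\qquad\text{for all }e\in E.$$

**Discussion of Modeling Assumptions.** Suppose the degrees are at most $\Delta$. Consider chains of $n$ firings at increasing times in $[0,T]$, with consecutive vertices equal or adjacent. The expected number of such chains ending at a given vertex is at most $((\Delta+1)T)^n/n!$. Hence the process is well defined. Moreover, on finitely many edges and a bounded time interval, its law is the limit of the laws on large finite balls. When the degrees are unbounded, our results for $\alpha<1$ apply to any process with the jump intensities (1).

## 3 Results

We state the results here. Complete proofs are in the supplementary material.

### 3.1 Finite Clusters and Convergence to Equilibrium

**Superlinear rules.** Let $B(o,n)$ be the set of vertices within distance $n$ of $o$.

**Theorem 1.** *Let $\alpha>1$. Let $G$ be bipartite with degrees at most $\Delta$, and suppose $\lambda_v\ge\lambda_{\min}>0$ for all $v$. There are $c,C>0$, depending only on $\alpha,\Delta,\lambda_{\min}$, such that for every vertex $o$ and every $n\ge1$,*
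$$\mathbb P\big(\text{the cluster of $o$ contains a vertex at distance $n$ from $o$}\big)\le C\,|B(o,n)|\exp(-cn).$$
*In particular, if $\liminf_n n^{-1}\log|B(o,n)|=0$, then almost surely every cluster is a finite tree.*

The theorem covers $\mathbb Z^d$, the hexagonal lattice, and all their connected subgraphs. Neither the graph nor the rates need any symmetry.

**Sublinear rules.** Below $\alpha=1$, every edge survives.

**Theorem 2.** *Let $0<\alpha<1$, and let $G$ be any locally finite graph with bounded rates. There is a unique positive equilibrium $\mu$. From any initial weights, almost surely $N_e(t)/t\to\mu_e$ for every edge $e$.*

Together, the theorems place the transition on $\mathbb Z^d$ with equal rates exactly at $\alpha=1$. Below it, all edges receive the same share. Above it, the lattice breaks into finite trees.

### 3.2 General Networks and Fundamental Limits

The model and Definition 1 also make sense on a locally finite hypergraph, where an edge is a set of at most $r$ vertices.

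**Theorem 3.** *Let $r\ge3$.*

*(i) If $0<\alpha\le r/(2r-2)$, then the conclusions of Theorem 2 hold on every such hypergraph with bounded rates.*

*(ii) If $r/(2r-2)<\alpha<1$, then some such hypergraph of bounded degree, with equal rates, has more than one positive equilibrium.*

The threshold decreases to $1/2$ as $r$ grows. So any general argument that passes the value $1/2$ of [3] must use the number of ends of an edge.

## 4 Proof Ideas

### 4.1 An Extremal Potential for Two-Sided Reinforcement

As in the ant model of [7], the rate (1) is a function of the edge's own weight, multiplied by one term from each end added together. We integrate these terms and call
$$A_v(t)=\int_0^t\frac{\lambda_v}{S_v(s)}\,ds \tag{2}$$
the *clock* of $v$. The weight of an edge $uv$ is then a nondecreasing random function of $A_u+A_v$. For the linear rule, this sum is $\log N_{uv}$ up to a bounded error. Differences of clocks therefore play the role of the logarithms of pheromone ratios.

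Compare two runs that use the same random functions, and choose the vertex $v$ where their clocks differ most. Say the first run is ahead at $v$. No neighbor is behind by more than $v$ is ahead, so every edge at $v$ is at least as heavy in the first run. Its clock at $v$ therefore runs no faster. Individual differences can go up and down, but the worst one never increases.

For $\alpha<1$, the clocks grow like $t^{1-\alpha}$. We compare the process with an equilibrium, and after dividing by $t^{1-\alpha}$ the worst difference strictly decreases. This gives Theorem 2.

### 4.2 Why Long Paths Cannot Survive

For $\alpha>1$, the clocks converge. An edge $uv$ survives only if the limit of $A_u+A_v$ equals a random threshold $\zeta_{uv}$. On a bipartite graph, write $\varphi_v=\pm A_v$ according to the side of $v$. If $o$ and $w$ lie in one cluster, then the limit of $\varphi_o-\varphi_w$ is an alternating sum of thresholds along a path.

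Now add $h$ to the initial value of $\varphi$ on a ball of radius $R$ around $o$, and take $w$ at distance $2R$. Only the boundary edges notice, so for small $h$ the law hardly changes. The disturbance needs a time exponential in $R$ to reach $o$ or $w$, and by then the clocks have almost stopped. Hence the limit of $\varphi_o-\varphi_w$ increases by almost exactly $h$.

The potential shows that this limit has slope at most $1$ in $h$. Its average slope is nearly $1$, so it can take one of the values prescribed by paths only for a tiny fraction of the shifts. Thus $o$ and $w$ are rarely connected.

## 5 Discussion

On $\mathbb Z^d$, any superlinear power rule, however close to linear, breaks the network into finite pieces. Any sublinear power rule keeps all of it. Both facts follow from tracking the worst discrepancy between two runs.

Our proof of Theorem 1 uses bipartiteness to define the shift, and subexponential growth to pay for it. We have not settled finiteness for all $\alpha>1$ on the triangular lattice, or on regular trees with equal rates. We expect it to hold on every graph of bounded degree with rates bounded above and below. We also do not treat $\alpha=1$.

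---

# Supplementary Material

## A Proof that Clusters Are Finite (Theorem 1)

The constants $c,C$ depend only on $\alpha,\Delta,\lambda_{\min}$, and $C_R$ may also depend on $R$. They may change from line to line.

Fix integers $R\ge1$ and $k\ge2$, and a time $T$. For $w$ at distance $2R$ from $o$, let $\mathcal C_w$ be the event that some path from $o$ to $w$ inside $B(o,2R)$ has $N_e(T)\ge k$ on all its edges. Let $\mathcal C=\bigcup_w\mathcal C_w$. We will show that
$$\mathbb P(\mathcal C)\le C\,|B(o,2R)|\exp(-cR)+C_R\,k^{1-\alpha}. \tag{3}$$

The proof has five steps. The graph is finite in the first four.

- **Step 1:** We construct the process from its clocks and show that the potential is monotone.
- **Step 2:** We shift the clocks in a ball and compute their response.
- **Step 3:** We show that $o$ follows the shift and $w$ does not.
- **Step 4:** We deduce (3).
- **Step 5:** We pass to infinite graphs and infinite time.

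### Step 1

Let $\xi=(\xi_{e,j})_{e\in E,\,j\ge1}$ be independent exponential variables of mean one. Almost surely, for every $e$,
$$\sum_j\xi_{e,j}=\infty\qquad\text{and}\qquad \zeta_e:=\sum_j\xi_{e,j}\,j^{-\alpha}<\infty .$$
For real $x<\zeta_e$, define the nondecreasing, right-continuous function
$$Y_e(x)=\min\Big\{n\ge1:\ x<\sum_{j\le n}\xi_{e,j}\,j^{-\alpha}\Big\}.$$
Given initial values with $A_u(0)+A_v(0)\le0$ on every edge, consider the system
$$N_{uv}(t)=Y_{uv}\big(A_u(t)+A_v(t)\big),\qquad \dot A_v(t)=\frac{\lambda_v}{\sum_{e\ni v}N_e(t)^\alpha}, \tag{4}$$
where the dot is a right derivative.

The speeds are constant between jumps of $N$, so (4) is solved uniquely from one jump to the next. While $N_{uv}=j$, the sum $A_u+A_v$ has speed at most $j^{-\alpha}$. The weight therefore stays equal to $j$ for a time at least $\xi_{uv,j}$. It follows that the solution exists for all time and has finitely many jumps in each bounded interval.

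Suppose $A(0)=0$. By lack of memory, an edge $uv$ of weight $j$ is at an exponential distance of rate $j^\alpha$ from its next threshold, independently over edges. This distance is covered at speed $\lambda_u/S_u+\lambda_v/S_v$. So $N$ is the Markov chain with rates (1), and $A$ is given by (2).

Define
$$\sigma_v=(-1)^{\operatorname{dist}(o,v)-R+1},\qquad \varphi_v=\sigma_vA_v .$$
Since $G$ is bipartite, adjacent vertices have opposite signs. Hence, for every edge $uv$,
$$A_u+A_v=\sigma_v(\varphi_v-\varphi_u). \tag{5}$$

**Lemma 1.** *Let $A,\tilde A$ solve (4) with the same $\xi$. Then $\max_v(\varphi_v-\tilde\varphi_v)$ is nonincreasing in time, and $\min_v(\varphi_v-\tilde\varphi_v)$ is nondecreasing.*

*Proof.* Let $v$ attain the maximum at time $t$. If $\sigma_v=1$, then (5) gives $A_u+A_v\ge\tilde A_u+\tilde A_v$ for every neighbor $u$. Thus $N_e\ge\tilde N_e$ for every $e\ni v$, and $A_v$ runs no faster than $\tilde A_v$. If $\sigma_v=-1$, these inequalities are reversed.

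In both cases, the right derivative of $\varphi_v-\tilde\varphi_v$ is at most zero. This holds at every maximizing vertex, and the maximum is continuous and piecewise linear. So the maximum is nonincreasing. Exchanging the two solutions gives the claim for the minimum. ∎

### Step 2

Let $\Lambda=B(o,R)$. Call an edge a *boundary edge* if exactly one of its ends lies in $\Lambda$. Let $b\le\Delta|\Lambda|$ be the number of boundary edges.

For $h\ge0$, let $A^h,\varphi^h,N^h$ be the solution of (4) with $\varphi^h(0)=h\mathbf 1_\Lambda$. By Lemma 1,
$$0\le\varphi_v^{h'}(t)-\varphi_v^h(t)\le h'-h\qquad\text{for all $v$, $t$ and $h\le h'$}. \tag{6}$$

The inner end of a boundary edge has sign $-1$. So $A^h_u(0)+A^h_v(0)$ equals $-h$ on boundary edges and $0$ on all other edges. Let $\xi^h$ be obtained from $\xi$ by adding $h$ to $\xi_{e,1}$ on each boundary edge. Then $(A^h-A^h(0),N^h)$ is the solution started from zero and driven by $\xi^h$.

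The law of $\xi^h$ is the law of $\xi$ conditioned on $\xi_{e,1}>h$ for all boundary edges. This condition has probability $\exp(-hb)$. Therefore, for every event $\mathcal A$ and every function $F\ge0$,
$$\mathbb P(\xi\in\mathcal A)\le\mathbb P(\xi^h\in\mathcal A)+hb,\qquad \mathbb E F(\xi^h)\le\exp(hb)\,\mathbb E F(\xi). \tag{7}$$

We next associate an *averaging process* $\psi(t)\in[0,1]^V$ with a trajectory of $N$ whose jumps occur at distinct times. It is constant between jumps. Suppose the edge $uv$ jumps, and let $g_x$ and $g_x^+$ be the values of $\lambda_x/S_x$ just before and just after the jump. Then $\psi_u$ becomes
$$\psi_u^+=(1-p_{uv})\psi_u+p_{uv}\psi_v,\qquad p_{uv}=\frac{g_u-g_u^+}{g_u+g_v}\in[0,1]. \tag{8}$$
At the same time $\psi_v$ is updated by the symmetric rule, and the other coordinates do not change. Note that $1-\psi$ is also an averaging process.

Write $\psi(t;\xi)$ for the averaging process started from $\mathbf 1_\Lambda$, along the solution started from zero and driven by $\xi$.

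**Lemma 2.** *For fixed $t,H>0$ and $v\in V$, almost surely*
$$\varphi_v^H(t)-\varphi_v^0(t)=\int_0^H\psi_v(t;\xi^h)\,dh .$$

*Proof.* Fix $h>0$. By (7), almost surely the jumps of $N^h$ occur at distinct times, none equal to $t$. By induction over the jumps, their order up to time $t$ is the same for all nearby shifts. The jump times and $A^h(t)$ are then locally affine in $h$.

We compute $\psi_x:=\partial_h\varphi^h_x$, which starts from $\mathbf 1_\Lambda$ and is constant between jumps. Suppose $uv$ jumps at time $s=s(h)$. At that time $A^h_u+A^h_v$ reaches a threshold that does not depend on $h$. Hence
$$s'(h)=-\frac{\sigma_u\psi_u+\sigma_v\psi_v}{g_u+g_v}.$$
Across the jump, $\partial_hA^h_u$ increases by $(g_u-g_u^+)\,s'(h)$. Multiplying by $\sigma_u$ and using $\sigma_u\sigma_v=-1$ gives (8). Only the clocks at $u$ and $v$ change speed.

Thus, for each $h$, almost surely $\partial_h\varphi_v^h(t)=\psi_v(t;\xi^h)$. By Fubini's theorem, almost surely this holds for almost every $h$. By (6), $\varphi^h_v(t)$ is Lipschitz in $h$, so it is the integral of its derivative. ∎

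### Step 3

**Lemma 3.** *Let $\psi$ be an averaging process along the WARM. Suppose its initial value is deterministic and vanishes at all vertices at distance less than $R$ from $x$. Then for $t\ge1$,*
$$\mathbb E\psi_x(t)\le C\,t^{C}\exp(-cR).$$

*Proof.* Since $\psi$ is a function of $N$, we may use the firing construction of Section 2. Let $W_u=\sum_{e\ni u}N_e$. Each firing of $u$ increases $W_u$, so $W_u(s)\ge1+\Pi_u(s)$. The Chernoff bound gives
$$\mathbb P\big(W_u(s)<\lambda_{\min}s/2\big)\le\exp(-\lambda_{\min}s/8). \tag{9}$$

Consider a jump of $uv$, and let $m\ge W_u/\Delta$ be the largest weight at $u$ after it. The jump increases $S_u$ by at most $\alpha m^{\alpha-1}$, to a value $S_u^+\ge m^\alpha$. Hence
$$p_{uv}\le1-\frac{g_u^+}{g_u}=\frac{S_u^+-S_u}{S_u^+}\le\frac{\alpha}{m}\le\frac{\alpha\Delta}{W_u}.$$

Each edge jumps at rate at most one, and a jump of $uv$ raises $\psi_u$ by at most $p_{uv}\psi_v$. With $K=2\alpha\Delta^2/\lambda_{\min}$, we obtain two bounds:
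$$\frac{d}{ds}\mathbb E\psi_u\le\Delta\max_{v\sim u}\mathbb E\psi_v,
\qquad
\frac{d}{ds}\mathbb E\psi_u\le\frac Ks\max_{v\sim u}\mathbb E\psi_v+\Delta\exp(-\lambda_{\min}s/8).$$
The first uses $p_{uv}\le1$. The second splits according to the event in (9).

Put
$$\Phi(s)=\max_v2^{-\operatorname{dist}(v,x)}\,\mathbb E\psi_v(s),\qquad s_0=\frac{R}{4\Delta}.$$
We may assume $s_0\ge1$, by increasing $C$. We have $\Phi(0)\le2^{-R}$. The first bound and Grönwall's inequality give, for $s\le s_0$,
$$\Phi(s)\le2^{-R}\exp(2\Delta s)\le\exp(-R/6).$$
For $t>s_0$, the second bound and Grönwall's inequality give
$$\Phi(t)\le\Big(\exp(-R/6)+\frac{8\Delta}{\lambda_{\min}}\exp(-\lambda_{\min}s_0/8)\Big)\Big(\frac t{s_0}\Big)^{2K}.$$
Since $\mathbb E\psi_x\le\Phi$, the lemma follows. ∎

For $w$ at distance $2R$ from $o$, define
$$f_w(h)=\varphi_o^h(T)-\varphi_w^h(T).$$
By (6), this is a difference of two nondecreasing 1-Lipschitz functions. It is therefore 1-Lipschitz.

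**Lemma 4.** *There are $\varepsilon,c_1>0$, depending only on $\alpha,\Delta,\lambda_{\min}$, with the following property. If $0<H\le1$, $Hb\le1$ and $T\ge\exp(\varepsilon R)$, then*
$$\mathbb E\big[H-(f_w(H)-f_w(0))\big]\le C\exp(-2c_1R).$$

*Proof.* Let $1\le t\le T$. The function $\mathbf 1_\Lambda$ vanishes at distance less than $R$ from $w$, and $1-\mathbf 1_\Lambda$ vanishes at distance less than $R$ from $o$. Apply Lemma 3 to $\psi$ at $w$ and to $1-\psi$ at $o$. Together with Lemma 2 and (7), this gives
$$\mathbb E\big[H-(\varphi_o^H(t)-\varphi_o^0(t))\big]+\mathbb E\big[\varphi_w^H(t)-\varphi_w^0(t)\big]\le C\,t^C\exp(-cR). \tag{10}$$

Next, $S_v\ge\max\{1,(W_v/\Delta)^\alpha\}$. So (9) gives $\mathbb E[1/S_v(s)]\le Cs^{-\alpha}$ for $s\ge1$. We integrate, using $\alpha>1$, and apply (7). For $h\in\{0,H\}$ and every $v$, this yields
$$\mathbb E\,\big|\varphi_v^h(T)-\varphi_v^h(t)\big|\le Ct^{1-\alpha}.$$

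Replacing $t$ by $T$ in the four clock terms of (10), we get
$$\mathbb E\big[H-(f_w(H)-f_w(0))\big]\le C\,t^C\exp(-cR)+Ct^{1-\alpha}.$$
Now take $t=\exp(\varepsilon R)$ with $\varepsilon=c/(2C)$. ∎

### Step 4

The event $\mathcal C$ increases with $T$, so we may assume $T\ge\exp(\varepsilon R)$. Set $H=\exp(-c_1R)$. We may also assume $Hb\le1$. Otherwise $\Delta|B(o,2R)|\exp(-c_1R)>1$, and (3) is trivial.

Let $\tau_e=\sum_{j\ge k}\xi_{e,j}\,j^{-\alpha}$, so that $\mathbb E\tau_e\le Ck^{1-\alpha}$. If $e=uv$ and $N^h_e(T)\ge k$, then (4) gives
$$\zeta_e-\tau_e\le A^h_u(T)+A^h_v(T)<\zeta_e .$$
Suppose this holds on all the edges $e_i=v_iv_{i+1}$ of a path $v_0,\dots,v_\ell$. Summing (5) along the path gives
$$\Big|\varphi^h_{v_0}(T)-\varphi^h_{v_\ell}(T)-\sum_{i<\ell}\sigma_{v_i}\zeta_{e_i}\Big|\le\sum_{i<\ell}\tau_{e_i}. \tag{11}$$

For each self-avoiding path from $o$ to $w$ in $B(o,2R)$, take the closed interval with center $\sum_i\sigma_{v_i}\zeta_{e_i}$ and radius $\sum_i\tau_{e_i}$. Let $U_w$ be the union of these intervals. This set depends on $\xi$ but not on $h$. Its Lebesgue measure satisfies $\mathbb E|U_w|\le C_Rk^{1-\alpha}$. By (11),
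$$\xi^h\in\mathcal C_w\quad\Longrightarrow\quad f_w(h)\in U_w .$$

Let $Z=\{h\in[0,H]:f_w(h)\notin U_w\}$. By continuity, $f_w(Z)$ contains every point between $f_w(0)$ and $f_w(H)$ that is not in $U_w$. A 1-Lipschitz map does not increase Lebesgue measure, so
$$|Z|\ge f_w(H)-f_w(0)-|U_w| .$$
Taking expectations and using Lemma 4,
$$\int_0^H\mathbb P(\xi^h\in\mathcal C_w)\,dh\le\mathbb E\big[H-|Z|\big]\le CH^2+C_Rk^{1-\alpha}.$$
Finally, we average the first inequality of (7) over $h\in[0,H]$ and sum over $w$:
$$\mathbb P(\mathcal C)\le Hb+|B(o,2R)|\big(CH+C_RH^{-1}k^{1-\alpha}\big).$$
This proves (3) on finite graphs.

### Step 5

The event $\mathcal C$ concerns finitely many edges at a finite time. By the approximation in Section 2, (3) also holds on infinite graphs.

Suppose the cluster of $o$ reaches distance $2R$. Then, for each $k$, the event $\mathcal C$ occurs for all large $T$. Let $T\to\infty$ and then $k\to\infty$ in (3). With $R=\lfloor n/2\rfloor$, we obtain the bound in Theorem 1; the case $n=1$ is trivial. The growth condition does not depend on $o$, and $V$ is countable. So under that condition all clusters are almost surely finite.

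It remains to exclude cycles (compare [9]). Fix a cycle $v_0,\dots,v_\ell=v_0$. On a finite graph, (11) bounds the probability that all its edges have $N_e(T)\ge k$ by
$$\mathbb P\Big(\Big|\sum_i\sigma_{v_i}\zeta_{e_i}\Big|\le\sum_i\tau_{e_i}\Big).$$
This bound depends neither on $T$ nor on the rest of the graph, so it also holds on $G$. It tends to zero as $k\to\infty$, because $\tau_e\to0$ and the $\zeta_e$ are independent with continuous laws. There are countably many cycles, so almost surely none survives. This completes the proof of Theorem 1. ∎

## B Proof of Convergence (Theorems 2 and 3(i))

We treat both theorems together, with $r=2$ for graphs. Put $\beta=\alpha/(1-\alpha)$. In both cases the hypothesis on $\alpha$ is equivalent to
$$\beta(r-2)\le r .$$
For $a\in[0,\infty)^V$ and $v\in e$, write
$$s_e(a)=\sum_{u\in e}a_u,\qquad F_{v,e}(a)=a_v\,s_e(a)^\beta .$$

The proof has three steps.

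- **Step 1:** We express equilibria in terms of vertices and show that one exists.
- **Step 2:** We derive an equation for the normalized clocks.
- **Step 3:** We show that their worst distance from equilibrium is zero in the limit.

### Step 1

Given a positive equilibrium $\mu$, set $a_v^*=\lambda_v/\sum_{f\ni v}\mu_f^\alpha$. Then $\mu_e^{1-\alpha}=s_e(a^*)$, and
$$\sum_{e\ni v}F_{v,e}(a^*)=\lambda_v\qquad\text{for all }v. \tag{12}$$
Conversely, a positive solution of (12) gives the positive equilibrium $\mu_e=s_e(a^*)^{1/(1-\alpha)}$.

For a finite set $V'\subseteq V$, minimize
$$\frac1{1+\beta}\sum_e s_e(a)^{1+\beta}-\sum_{v\in V'}\lambda_v\log a_v$$
over vectors that are positive on $V'$ and zero elsewhere. This function tends to infinity at the boundary and at infinity, so a minimizer exists. It satisfies (12) at every $v\in V'$.

That equation gives $a_v^{1+\beta}\le\lambda_v\le1$. Hence $s_e(a)\le r$, and
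$$\frac{\lambda_v}{r^\beta\deg v}\le a_v\le1\qquad(v\in V').$$
Let $V'$ increase to $V$ and pass to a pointwise convergent subsequence. The limit is a positive solution of (12). From now on, $a^*$ denotes any positive solution. The same argument shows that $a^*_v\le1$.

### Step 2

By (1) and the martingale strong law, almost surely $\limsup_t N_e(t)/t\le1$ for all $e$. Hence $S_v(t)=O(t^\alpha)$, and every clock (2) tends to infinity.

Again by (1),
$$M_e(t)=\sum_{j=N_e(0)}^{N_e(t)-1}j^{-\alpha}-\sum_{v\in e}A_v(t)$$
is a martingale with jumps at most one. Its predictable quadratic variation is
$$\sum_{v\in e}\int_0^tN_e^{-\alpha}\,dA_v\le\sum_{v\in e}A_v(t).$$
The strong law gives $M_e=o\big(\sum_{v\in e}A_v\big)$ almost surely.

Define $a_v(t)=(1-\alpha)A_v(t)/t^{1-\alpha}$. We conclude that almost surely, for every $e$,
$$\big(N_e(t)/t\big)^{1-\alpha}=(1+o(1))\,s_e(a(t)). \tag{13}$$
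In particular, $\limsup_ta_v(t)\le1$. Differentiating $a_v$ and using (12) and (13), we get
$$\frac{d\log a_v}{d\log t}=(1-\alpha)\Big(\frac{1+o(1)}{\rho_v(t)}-1\Big),
\qquad
\rho_v(t)=\frac{\sum_{e\ni v}F_{v,e}(a(t))}{\sum_{e\ni v}F_{v,e}(a^*)} . \tag{14}$$
The error terms need not be uniform in $v$. The rest of the proof is deterministic.

### Step 3

For $x\in[0,\infty)^r$, let $F(x)=x_1(x_1+\dots+x_r)^\beta$. Each $F_{v,e}$ has this form, after padding smaller edges with zero coordinates. Put $\kappa=2/r$.

**Lemma 5.** *If $x_1^\kappa-y_1^\kappa=\max_j|x_j^\kappa-y_j^\kappa|>0$, then $F(x)>F(y)$.*

*Proof.* The claim is clear if $y_1=0$, so assume $y_1>0$. If $r=2$, then $x_1>y_1$ and $x_1+x_2\ge y_1+y_2$, which suffices.

Let $r\ge3$ and $m=r/2>1$. Move a vector $z$ along the segment from $(y_j^\kappa)_j$ to $(x_j^\kappa)_j$, parametrized so that $z_1'=1$. Then $|z_j'|\le1$ for all $j$. Let $Q=z_1^{m-1}\sum_jz_j^m$. Using $z_j'\ge-1$ and $2m-1=r-1$,
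$$Q'\ge z_1^{m-2}\sum_{j=2}^r\Big(z_1^m+(m-1)z_j^m-m\,z_1z_j^{m-1}\Big)\ge0,$$
where the last step is Young's inequality.

Equality throughout requires $z_2=z_1$ and $z_2'=-1$. This can hold at only one point of the segment, so $Q$ strictly increases. Along the segment,
$$F(z_1^m,\dots,z_r^m)=(z_1^m)^{1-\beta(r-2)/r}\,Q^\beta .$$
The exponent $1-\beta(r-2)/r$ is nonnegative, so $F$ strictly increases as well. ∎

Let $D_v(t)=a_v(t)^\kappa-(a_v^*)^\kappa$. Our potential is the worst discrepancy over all vertices and late times:
$$\delta=\sup_v\ \limsup_{t\to\infty}|D_v(t)|\le1 .$$

Suppose $\delta>0$. We claim there is $\eta\in(0,\delta)$ such that, for $x,y\in[0,2]^r$,
$$x_1^\kappa-y_1^\kappa\ge\delta-\eta\ \text{ and }\ \max_j|x_j^\kappa-y_j^\kappa|\le\delta+\eta
\quad\Longrightarrow\quad F(x)\ge(1+\eta)F(y). \tag{15}$$
Otherwise, by compactness, a limit of counterexamples as $\eta\to0$ would contradict Lemma 5.

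Fix $v$. Only finitely many vertices $u$ share an edge with $v$, counting $v$ itself. For all large $t$, each of them has $a_u(t)\le2$ and $|D_u(t)|\le\delta+\eta$.

Suppose $D_v(t)\ge\delta-\eta$ at such a time. By (15), every term in the numerator of $\rho_v$ is at least $1+\eta$ times the matching term in the denominator. So $\rho_v\ge1+\eta$. For large $t$, (14) shows that $\log a_v$ then decreases at a rate bounded away from zero, as a function of $\log t$. Since $a_v\ge a_v^*>0$ in this region, $D_v$ eventually enters and remains in $(-\infty,\delta-\eta]$.

Likewise, $D_v(t)\le-(\delta-\eta)$ gives $\rho_v\le1/(1+\eta)$. Then $\log a_v$ increases at a rate bounded away from zero, while $a_v\le a_v^*$. So $D_v$ eventually remains in $[-(\delta-\eta),\infty)$.

Hence $\limsup_t|D_v(t)|\le\delta-\eta$. Since $\eta$ does not depend on $v$, this contradicts the definition of $\delta$.

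Therefore $\delta=0$, and $a_v(t)\to a_v^*$ for all $v$. By (13), $N_e(t)/t\to\mu_e$.

Finally, let $\tilde a$ be another positive solution of (12). The constant path $a(t)=\tilde a$ is bounded by one and satisfies (14) with no error term. The same argument gives $\tilde a=a^*$, so the positive equilibrium is unique. ∎

## C Necessity of the Threshold (Theorem 3(ii))

Here $\beta(r-2)>r$. Choose $\Delta$ so large that
$$\frac{r-2}{r}\cdot\frac{\Delta-2}{\Delta}>\frac1\beta. \tag{16}$$
Take the hypergraph whose incidence graph is an infinite tree, with $r$ vertices in every edge and $\Delta$ edges at every vertex. Give every vertex the rate $\lambda=1/r$.

Orient the tree towards one of its ends. Each vertex then has one parent edge and $\Delta-1$ child edges. Each edge has one parent vertex and $r-1$ child vertices. Color the edges $0$ and $1$ so that, at every vertex, the child edges have the opposite color to the parent edge.

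We look for an equilibrium with value $\mu_i$ on edges of color $i$. Put $T_i=(\Delta-1)\mu_i^\alpha+\mu_{1-i}^\alpha$. The equilibrium equations become
$$\mu_i^{1-\alpha}=\lambda\Big(\frac1{T_i}+\frac{r-1}{T_{1-i}}\Big),\qquad i=0,1. \tag{17}$$
Let $x=(\mu_0/\mu_1)^\alpha$ and $\theta_n(x)=\frac{(n-1)x+1}{x+n-1}$. The quotient of the two equations in (17) is
$$x^{1/\beta}=\theta_r(\theta_\Delta(x)). \tag{18}$$

Every positive root of (18) gives a solution of (17). Indeed, multiplying $(\mu_0,\mu_1)$ by $q>0$ multiplies the left sides of (17) by $q^{1-\alpha}$ and the right sides by $q^{-\alpha}$. So $q$ can be chosen to satisfy one equation, and (18) then gives the other.

One root of (18) is $x=1$. Since $\theta_n'(1)=(n-2)/n$, condition (16) shows that the right side exceeds the left side just above $1$. The right side is bounded and the left side is not, so there is a second root $x>1$. The two roots give distinct positive equilibria. ∎
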